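# Partition functions of paraboson and parafermion systems: a duality for arbitrary energy levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** An exact relation is given between the grand partition functions of a paraboson system of order $p$ with $n$ orbitals and a parafermion system of order $p$ with $n-p$ orbitals. Such a relation was available only for identical or equidistant orbital energies. Here the energies are arbitrary, and the parafermion energies are obtained by compressing a one-particle operator to a random subspace of codimension $p$. The relation holds in every sector of Green's ansatz common to the two systems, and it can be inverted. For distinct commensurate energies the average can be replaced by a finite sum. As applications, we express the distribution of the number of parabosons and the average number on each orbital in terms of parafermions, and we obtain two-sided bounds for the paraboson partition function.

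## 1. Introduction

Green [1] extended Bose–Einstein and Fermi–Dirac statistics by allowing trilinear relations between creation and annihilation operators. Paraboson operators $b_i^\pm$ $(i=1,\ldots,n)$ and parafermion operators $f_i^\pm$ $(i=1,\ldots,m)$ satisfy

$$
[\{b_i^+,b_j^-\},b_l^+]=2\delta_{jl}b_i^+,\qquad [[f_i^+,f_j^-],f_l^+]=2\delta_{jl}f_i^+,
$$

together with similar relations for the other signs. They generate $\mathfrak{osp}(1|2n)$ and $\mathfrak{so}(2m+1)$, respectively. For each positive integer $p$, the order of the statistics, there is a Fock space with a unique vacuum [2].

Let $\tau$ be the temperature, $\mu$ the chemical potential and $\epsilon_i$ the energy of orbital $i$. We denote the Boltzmann factors by $x_i=e^{(\mu-\epsilon_i)/\tau}<1$ for parabosons, and by $y_j$ for parafermions. The grand partition functions (GPFs) are sums of Schur polynomials [3]:

$$
Z_{\rm pB}(x)=\sum_{\ell(\kappa)\le p}s_\kappa(x_1,\ldots,x_n),\qquad
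Z_{\rm pF}(y)=\sum_{\ell(\kappa')\le p}s_\kappa(y_1,\ldots,y_m). \tag{1.1}
$$

Without the restriction on $\kappa$, the first sum equals $1/D(x)$, where

$$
D(x)=\prod_i(1-x_i)\prod_{i<j}(1-x_ix_j).
$$

This settles the case $p\ge n$. From now on $1\le p<n$ and $m=n-p$.

Using the character formulas of [4, 5], Stoilova and Van der Jeugt [6] wrote the polynomials

$$
E_{\rm B}(x)=D(x)Z_{\rm pB}(x),\qquad E_{\rm F}(y)=D(y)Z_{\rm pF}(y)
$$

as alternating sums of Schur polynomials. They deduced that $E_{\rm B}=E_{\rm F}$ when all $x_i$ and $y_j$ have the same value. Thus, for identical energy levels, a paraboson GPF is determined by a parafermion GPF with $p$ fewer orbitals.

Related results are known in representation theory. Enright and Willenbring [7] expressed the Hilbert series of a class of unitary highest weight modules through finite-dimensional modules of a smaller Lie algebra. Erickson and Hunziker [8, Theorem 2.2 and Remark 2.3] showed that the Schur polynomials occurring in $E_{\rm B}$ and $E_{\rm F}$ agree both at equal arguments and on geometric progressions. This extends the relation of [6] to equidistant levels. All these identities concern special values of the variables. To our knowledge no relation has been given for a general spectrum, where the two polynomials depend on different numbers of independent variables.

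In this paper we remove the restriction on the spectrum. Let $U$ be a Haar distributed unitary $n\times n$ matrix. Let $1/y_1,\ldots,1/y_m$ be the eigenvalues of the upper left $m\times m$ corner of $U\,{\rm diag}(1/x_1,\ldots,1/x_n)\,U^\dagger$. We shall prove that, for all $x\in(0,1)^n$,

$$
\boxed{\;Z_{\rm pB}(x_1,\ldots,x_n)=\left\langle \frac{D(y)}{D(x)}\,Z_{\rm pF}(y_1,\ldots,y_{n-p})\right\rangle\;} \tag{1.2}
$$

where the brackets denote the average over $U$. For identical levels the matrix is scalar, and (1.2) becomes the relation of [6]. In general no single spectrum $y$ can replace the average. Formula (1.2) is the vacuum case of an identity in which every finite-dimensional irreducible character of $\mathfrak{so}(2m+1)$ takes part.

The proof combines two ideas. The first is the deletion of coordinates from a weight, which underlies [7, 8] and is due to Enright and Shelton [9]. The second is an integration over interlacing variables that goes back to Gelfand and Naimark [10]. We show that the integration carries out the deletion on full characters.

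Section 2 lists the facts that we need about symmetric functions and matrix corners. In Section 3 we write the GPFs of all common sectors of Green's ansatz as determinants. Section 4 contains the duality, its inverse and its finite form, followed by the cases of identical and equidistant levels. Thermodynamic consequences are derived in Section 5, and Section 6 concludes.

## 2. Preliminaries and definitions

We follow [11, Chapter I]. A partition $\kappa$ has length $\ell(\kappa)$, weight $|\kappa|$ and conjugate $\kappa'$. Put $\Delta(x)=\prod_{i<j}(x_j-x_i)$, so that

$$
s_\kappa(x)=\pm\det[x_i^{\kappa_j+n-j}]/\Delta(x).
$$

Here and below, an unspecified sign does not depend on the variables. The notation $\det[\,\cdot\mid\cdot\,]$ indicates two groups of columns, with rows labelled by $i$.

Two descriptions of the exponents will be used.

- If $\ell(\lambda)\le k$ and $\lambda_1\le m$, then the numbers $\lambda_j'+m-j$ $(1\le j\le m)$ and $m-1+r-\lambda_r$ $(1\le r\le k)$ together make up $\{0,\ldots,m+k-1\}$.
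- If $\kappa=(\alpha|\beta)$ in Frobenius notation and $\ell(\kappa)\le n$, then $\{\kappa_j+n-j\}$ arises from $\{0,\ldots,n-1\}$ by removing the numbers $n-1-\beta_r$ and adding the numbers $n+\alpha_r$.

We also need the Cauchy identities and the branching rule,

$$
\sum_\kappa s_\kappa(x)s_\kappa(z)=\prod_{i,r}\frac1{1-x_iz_r},\qquad
\sum_\kappa s_{\kappa'}(y)s_\kappa(z)=\prod_{j,r}(1+y_jz_r), \tag{2.1}
$$

$$
s_\nu(z,w)=\sum_\kappa s_\kappa(z)s_{\nu/\kappa}(w), \tag{2.2}
$$

and Macdonald's identity [11, I.5, Example 16],

$$
E_{\rm F}(y)=\det[y_i^{j-1}-y_i^{2m+p-j}]_{i,j=1}^m\big/\Delta(y). \tag{2.3}
$$

With $\hat x=x+x^{-1}$, one has in $n$ variables

$$
\Delta(\hat x)=\pm\Delta(x)\prod_{i<j}(1-x_ix_j)\prod_i x_i^{1-n}. \tag{2.4}
$$

Finally, let $G$ be a Haar distributed unitary conjugate of a Hermitian matrix with eigenvalues $u_1<\cdots<u_r$. The eigenvalues $v$ of its corner of size $r-1$ have the density

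$$
(r-1)!\,\frac{\Delta(v)}{\Delta(u)}\qquad\text{on}\quad u_1<v_1<u_2<\cdots<v_{r-1}<u_r; \tag{2.5}
$$

see [12, Proposition 4.2] or [13, Proposition 3.1].

## 3. Partition functions of paraboson and parafermion systems

Put $k=\lfloor p/2\rfloor$ and $\sigma=(-1)^p$, and let $S$ be the $2^k$-dimensional spinor module of $\mathfrak{so}(p)$. In Green's ansatz the paraboson operators act on ${\rm Sym}(\mathbb C^n\otimes\mathbb C^p)\otimes S$, and the parafermion operators act on $\Lambda(\mathbb C^m\otimes\mathbb C^p)\otimes S$. Both actions commute with $\mathfrak{so}(p)$; see [14, 15] for the associated Howe duality.

For $\ell(\lambda)\le k$, the *sector* $\lambda$ is the space of $\mathfrak{so}(p)$ highest weight vectors of weight $\lambda+(\frac12,\ldots,\frac12)$. Let $M_\kappa^\lambda$ be the multiplicity of this highest weight in the tensor product of $S$ with the irreducible $\mathfrak{gl}(p)$ module labelled by $\kappa$. The GPFs of the sector are

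$$
Z^\lambda_{\rm pB}(x)=\sum_{\ell(\kappa)\le p}M^\lambda_\kappa s_\kappa(x),\qquad
Z^\lambda_{\rm pF}(y)=\sum_{\ell(\kappa)\le p}M^\lambda_\kappa s_{\kappa'}(y). \tag{3.1}
$$

Character formulas for such modules are known [4, 5, 14]. We derive here the particular form that we need.

Define

$$
a_0=\tfrac{p+1}2-k,\qquad c=m+\tfrac{p-1}2,\qquad l_r=\lambda_r+\tfrac{p+1}2-r\quad(1\le r\le k).
$$

Thus $a_0=\frac12$ for even $p$ and $a_0=1$ for odd $p$. Let $\boldsymbol z=(z_1^{\pm1},\ldots,z_k^{\pm1})$, with an extra entry $1$ if $p$ is odd. By Weyl's character formula, $M_\kappa^\lambda$ is the coefficient of $z_1^{l_1}\cdots z_k^{l_k}$ in

$$
s_\kappa(\boldsymbol z)\prod_r(z_r^{a_0}+\sigma z_r^{-a_0})\prod_{r<s}(\hat z_r-\hat z_s). \tag{3.2}
$$

The two products in (3.2) are the character of $S$ times the Weyl denominator.

When $\lambda_1\le m$, or equivalently $l_1\le c$, we put

$$
\mathcal A=\{a_0,a_0+1,\ldots,c\}\setminus\{l_1,\ldots,l_k\},\qquad
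\mathcal B=\{\pm l_1,\ldots,\pm l_k\},
$$

and adjoin $0$ to $\mathcal B$ if $p$ is odd. Then $|\mathcal A|=m$ and $|\mathcal B|=p$, the two sets are disjoint, and $\mathcal B=-\mathcal B$. For any number of variables we write $\Delta_c(x)=\Delta(x)\prod_i x_i^{-c}$.

### 3.1 Parafermion systems

By (2.1),

$$
\sum_\kappa s_{\kappa'}(y)s_\kappa(\boldsymbol z)=\prod_j(1+y_j)^{p-2k}y_j^k\prod_{j,r}(\hat z_r+\hat y_j).
$$

For $a=a_0,a_0+1,\ldots$, the quotient

$$
T_a(\hat z)=\frac{z^a+\sigma z^{-a}}{z^{a_0}+\sigma z^{-a_0}}
$$

is a monic polynomial of degree $a-a_0$ in $\hat z$. It satisfies

$$
T_a(-\hat y)=\pm\frac{y^{-a}-y^a}{y^{-a_0}-y^{a_0}}.
$$

Vandermonde's formula for the points $w=(\hat z_1,\ldots,\hat z_k,-\hat y_1,\ldots,-\hat y_m)$ gives

$$
\Delta(\hat z)\Delta(\hat y)\prod_{j,r}(\hat z_r+\hat y_j)=\pm\det[T_a(w_i)]_{a=a_0,\ldots,c}.
$$

Following (3.2), multiply row $r\le k$ by $z_r^{a_0}+\sigma z_r^{-a_0}$ and take the coefficient of $z_r^{l_r}$. If $\lambda_1>m$, the first row becomes zero, so the parafermion sector is absent. Otherwise row $r$ becomes the unit vector at $a=l_r$, and the minor with columns $\mathcal A$ remains.

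Now use (2.4) and $y^{-a_0}-y^{a_0}=y^{-a_0}(1-y)(1+y)^{p-2k}$. The result is

$$
D(y)Z^\lambda_{\rm pF}(y)=\pm\frac{\det[y_i^{-a}-y_i^{a}]_{a\in\mathcal A}}{\Delta_c(y)}. \tag{3.3}
$$

This is Weyl's formula for the $\mathfrak{so}(2m+1)$ highest weight $(\frac p2-\lambda_m',\ldots,\frac p2-\lambda_1')$, up to the factor $\prod_j y_j^{p/2}$ in the character. Every finite-dimensional irreducible module occurs for some $p$ and $\lambda$.

For $\lambda=0$, formula (3.3) coincides with (2.3). Since this holds for any number of variables, $M^0_\kappa=1$ whenever $\ell(\kappa)\le p$. Hence both functions (3.1) reduce to (1.1) for $\lambda=0$.

### 3.2 Paraboson systems

Assume $\lambda_1\le m$. For $|z_r|=1$, the Cauchy identity reads

$$
\sum_\kappa s_\kappa(x)s_\kappa(\boldsymbol z)=\prod_i(1-x_i)^{2k-p}x_i^{-k}\prod_{i,r}\frac1{\hat x_i-\hat z_r}.
$$

We use Cauchy's determinant with $n-k$ of its points sent to infinity:

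$$
\frac{\Delta(\hat x)\Delta(\hat z)}{\prod_{i,r}(\hat x_i-\hat z_r)}
=\pm\det\left[\frac1{\hat x_i-\hat z_r}\;\middle|\;\hat x_i^{\,j}\right]_{1\le r\le k,\;0\le j<n-k}.
$$

One has $(\hat x-\hat z)^{-1}=\frac{x}{1-x^2}\sum_{j\in\mathbb Z}x^{|j|}z^j$. Therefore the coefficient of $z^{l_r}$ in $(z^{a_0}+\sigma z^{-a_0})/(\hat x-\hat z)$ equals $x^{l_r}/g(x)$, where $g(x)=x^{-1/2}-x^{1/2}$ for even $p$ and $g(x)=1$ for odd $p$.

Extract these coefficients and multiply row $i$ by $g(x_i)$. The first group of columns becomes $x_i^{l_r}$. Triangular column operations turn the second group into $x_i^{-a}-\sigma x_i^a$ for $a=a_0,\ldots,c$, together with a column of ones if $p$ is odd. For $a=l_r$, the term $x_i^{a}$ can be removed using the first group. Collecting the prefactors with (2.4), we obtain

$$
D(x)Z^\lambda_{\rm pB}(x)=\pm\frac{\det[x_i^{-a}-\sigma x_i^a\mid x_i^b]_{a\in\mathcal A,\;b\in\mathcal B}}{\Delta_c(x)}. \tag{3.4}
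$$

The terms of lowest degree in (3.3) and (3.4) come from choosing the exponent $-a$ in each column $a\in\mathcal A$. In (3.3), the numbers $c-a$ are the $\lambda_j'+m-j$, by Section 2. In (3.4), the numbers $c-a$ and $c+b$ are $0,\ldots,n-k-1$ and the $\lambda_r+n-r$. Since $M_\kappa^\lambda\ge0$, the signs are positive, and

$$
Z^\lambda_{\rm pB}(x)=s_\lambda(x)+\cdots,\qquad Z^\lambda_{\rm pF}(y)=s_{\lambda'}(y)+\cdots, \tag{3.5}
$$

where the dots denote terms of higher degree.

## 4. The relation between the GPFs of paraboson and parafermion systems

Throughout this section $\ell(\lambda)\le k$ and $\lambda_1\le m$. Apart from the sign $\sigma$, the determinants (3.3) and (3.4) differ by the $p$ columns labelled by $\mathcal B$. We shall remove these columns by averaging.

### 4.1 Systems with arbitrary energy levels

For a positive definite $r\times r$ matrix $G$ with eigenvalues $u$, and for $s\in\mathbb R^r$, put

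$$
\psi_s(G)=\det[u_i^{s_j}]/\Delta(u).
$$

This function extends continuously to coinciding eigenvalues. Subtracting consecutive rows gives

$$
\det[u_i^\beta\mid u_i^{s_j}]
=\prod_i u_i^\beta\prod_{j=1}^{r-1}(s_j-\beta)\int\det[v_i^{s_j-\beta-1}]_{i,j=1}^{r-1}\,dv,
$$

where the integral is over $u_i<v_i<u_{i+1}$. Let $G'$ be the corner of size $r-1$ of a random unitary conjugate of $G$. By (2.5),

$$
\psi_{(\beta,s_1,\ldots,s_{r-1})}(G)=\frac{\prod_j(s_j-\beta)}{(r-1)!}
\left\langle\left(\frac{\det G}{\det G'}\right)^{\beta}\psi_{(s_1-1,\ldots,s_{r-1}-1)}(G')\right\rangle. \tag{4.1}
$$

By continuity this holds for all positive definite $G$. It is the step used in [10] to compute spherical functions.

Now take $G=UX^{-1}U^\dagger$, where $X={\rm diag}(x_1,\ldots,x_n)$. Let $G_r$ be its upper left corner of size $r$, and put $d_r=\det G_r/\det G_{r-1}$. Multiplying $U$ on the left by an element of $U(r)\times1$ conjugates $G_r$. It also preserves Haar measure and the spectra of $G_r,\ldots,G_n$. Consequently (4.1) can be applied to $G_r$ conditionally on these spectra, and hence iterated.

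Write $u_i=1/x_i$, and let $v_j=1/y_j$ be the eigenvalues of $G_m$. The value of $c$ gives

$$
\Delta_c(x)=\pm\Delta(u)\prod_i u_i^{-(p-1)/2},\qquad
\Delta_c(y)=\pm\Delta(v)\prod_j v_j^{(p+1)/2}.
$$

Take any real $s_1,\ldots,s_m$, and let $b_1<\cdots<b_p$ be the elements of $\mathcal B$. Since $\mathcal B=-\mathcal B$, the quotient $\det[x_i^{s_j}\mid x_i^b]/\Delta_c(x)$ is, up to sign, the function $\psi(G)$ with exponents

$$
\tfrac{p-1}2+b_1,\ \ldots,\ \tfrac{p-1}2+b_p,\quad \tfrac{p-1}2-s_1,\ \ldots,\ \tfrac{p-1}2-s_m.
$$

Apply (4.1) $p$ times. The remaining exponents are $-\frac{p+1}2-s_j$, and these give $\pm\det[y_i^{s_j}]/\Delta_c(y)$. Step $t$ produces $d_{n+1-t}$ to the power $b_t+\frac{p+1}2-t$. This power is $-\lambda_r$ for $t=r\le k$, and $\lambda_r$ for $t=p+1-r$. It is zero at the middle step when $p$ is odd. Thus, with

$$
\omega_\lambda=\prod_{r=1}^k\left(\frac{d_{m+r}}{d_{n+1-r}}\right)^{\lambda_r},\qquad
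P(s)=\prod_{b\in\mathcal B}(s-b), \tag{4.2}
$$

we find

$$
\frac{\det[x_i^{s_j}\mid x_i^b]}{\Delta_c(x)}
=C\prod_{j=1}^mP(s_j)\left\langle\omega_\lambda\,\frac{\det[y_i^{s_j}]}{\Delta_c(y)}\right\rangle. \tag{4.3}
$$

The constant $C\ne0$ is independent of $x$ and of $s_1,\ldots,s_m$.

The symmetry of $\mathcal B$ implies $P(-a)=\sigma P(a)$. Under (4.3), a paraboson column of (3.4) therefore becomes a multiple of a parafermion column of (3.3):

$$
x^{-a}-\sigma x^a\ \longmapsto\ P(-a)y^{-a}-\sigma P(a)y^a=\sigma P(a)\,(y^{-a}-y^a). \tag{4.4}
$$

By multilinearity, $D(x)Z^\lambda_{\rm pB}(x)$ is a constant multiple of $\langle\omega_\lambda D(y)Z^\lambda_{\rm pF}(y)\rangle$. To find the constant, put all $x_i$ equal to $t$. Then all $y_j$ equal $t$ and $\omega_\lambda=1$, and we compare the coefficients of $t^{|\lambda|}$ using (3.5).

We have proved our main result. *For all $1\le p<n$, all $x\in(0,1)^n$, and all partitions $\lambda$ with $\ell(\lambda)\le\lfloor p/2\rfloor$ and $\lambda_1\le m=n-p$,*

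$$
\boxed{\;\frac{D(x)\,Z^\lambda_{\rm pB}(x)}{s_\lambda(1^n)}
=\left\langle\omega_\lambda\,\frac{D(y)\,Z^\lambda_{\rm pF}(y)}{s_{\lambda'}(1^m)}\right\rangle\;} \tag{4.5}
$$

For $\lambda=0$ this is (1.2), that is, $E_{\rm B}(x)=\langle E_{\rm F}(y)\rangle$.

The weight $\omega_\lambda$ is positive. Rescaling $x$ rescales $y$ by the same factor and leaves $\omega_\lambda$ unchanged. Hence the parafermion energies $\epsilon_j'$, defined by $y_j=e^{(\mu-\epsilon_j')/\tau}$, do not depend on $\mu$. If both sets of variables are ordered decreasingly, Cauchy's interlacing theorem gives

$$
x_j\ge y_j\ge x_{j+p}\qquad(j=1,\ldots,m). \tag{4.6}
$$

An explicit density for the $1/y_j$ is given in [13, Theorem 3.3].

The relation also holds for individual Schur polynomials. For $\lambda=0$ we have $c+\mathcal B=\{m,\ldots,n-1\}$. By Section 2, deleting precisely these numbers changes the exponents of $s_{(\alpha|\beta+p)}$ in $n$ variables into those of $s_{(\alpha+p|\beta)}$ in $m$ variables. So (4.3), normalized at $x=1^n$, gives for $\beta_1<m$

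$$
\frac{s_{(\alpha|\beta+p)}(x)}{s_{(\alpha|\beta+p)}(1^n)}
=\left\langle\frac{s_{(\alpha+p|\beta)}(y)}{s_{(\alpha+p|\beta)}(1^m)}\right\rangle. \tag{4.7}
$$

For $\alpha=\beta$ the denominators are equal [8, Theorem 2.2]. Thus (4.7) extends that dimension identity to arbitrary positive variables.

The duality can be inverted. Apply $P(x_i\partial_{x_i})$ to the determinant in (3.4), for $i=1,\ldots,m$. In these rows the columns $\mathcal B$ vanish, and the other columns transform as in (4.4). The determinant becomes block triangular. With $x'=(x_1,\ldots,x_m)$ we obtain

$$
\begin{aligned}
&\prod_{i=1}^mP(x_i\partial_{x_i})\Big[\Delta_c(x)D(x)Z^\lambda_{\rm pB}(x)\Big]\\
&\qquad=\pm\prod_{a\in\mathcal A}P(a)\;\det[x_{m+t}^{\,b}]_{1\le t\le p,\;b\in\mathcal B}\;\Delta_c(x')D(x')Z^\lambda_{\rm pF}(x').
\end{aligned} \tag{4.8}
$$

Since $P(a)\ne0$ on $\mathcal A$, this recovers the parafermion GPF from the paraboson GPF.

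Three examples illustrate (1.2).

- For $p=n-1$ one has $E_{\rm B}=1-x_1\cdots x_n$ and $E_{\rm F}=1-y^n$. Here $1/y=\sum_i w_i/x_i$, with $w$ uniform on the simplex. The duality reduces to Feynman's parameter formula $\langle(\sum_i w_i/x_i)^{-n}\rangle=x_1\cdots x_n$.

- Let one orbital have the factor $x_0$ and all others the factor $x$. Then $G_m$ is a rank one perturbation of a scalar matrix. The squared norm of the first $m$ coordinates of a random unit vector has a beta distribution, so
$$
E_{\rm B}(x_0,x,\ldots,x)=\frac{(n-1)!}{(m-1)!\,(p-1)!}\int_0^1 w^{m-1}(1-w)^{p-1}E_{\rm F}(y_w,x,\ldots,x)\,dw,
$$
where $1/y_w=w/x_0+(1-w)/x$.

- For $n=4$ and $p=2$, in terms of elementary and complete symmetric polynomials,
$$
E_{\rm B}=1-e_3+e_1e_4-e_4^2,\qquad E_{\rm F}=1-h_3+y_1y_2h_3-(y_1y_2)^4.
$$
If a single positive $y$ satisfied $E_{\rm B}(tx)=E_{\rm F}(ty)$ for all $t$, comparison of coefficients would give $e_3^2=e_1^2e_4$. This fails for $x$ proportional to $(2,1,1,1)$. Hence in general no fixed parafermion spectrum works for all chemical potentials.

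### 4.2 Systems with commensurate energy levels

Suppose that the energies are distinct and that their differences are integer multiples of $\delta>0$. With $q=e^{-\delta/\tau}$, there are a number $t>0$ and a partition $\nu$ with $\ell(\nu)\le n$ such that

$$
x_i=t\,q^{\nu_i+(n+1)/2-i}.
$$

For $\ell(\kappa)\le m$, define

$$
y_j^\kappa=t\,q^{\kappa_j+(m+1)/2-j}.
$$

Put $[s]=q^{s/2}-q^{-s/2}$. Reading a determinant of powers of the $x_i$ as an alternant in the variables $q^{s_j}$, we get

$$
\det[x_i^{s_j}]_{i,j=1}^n=t^{s_1+\cdots+s_n}\,s_\nu(q^{s_1},\ldots,q^{s_n})\prod_{i<j}[s_i-s_j]. \tag{4.9}
$$

The same formula holds for $y^\kappa$, with $\kappa$ and $m$ in place of $\nu$ and $n$.

Let the last $p$ exponents be the elements of $\mathcal B$, whose sum is zero, and expand $s_\nu$ by (2.2). Writing $P_q(s)=\prod_{b\in\mathcal B}[s-b]$ and $q^{\mathcal B}=(q^b)_{b\in\mathcal B}$, we find

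$$
\det[x_i^{s_j}\mid x_i^b]=C\prod_{j=1}^mP_q(s_j)\sum_\kappa s_{\nu/\kappa}(q^{\mathcal B})\det[(y_i^\kappa)^{s_j}],
$$

where $C$ depends only on $q$ and $\mathcal B$. Again $P_q(-a)=\sigma P_q(a)$, so the columns transform as in (4.4).

The denominators $\Delta_c(x)$ and $\Delta_c(y^\kappa)$ are also of the form (4.9), with $s_j=j-1-c$. They contain the same power of $t$, because the last $p$ of these exponents sum to zero. Define

$$
\pi^\lambda_\nu(\kappa)=
\frac{s_{\nu/\kappa}(q^{\mathcal B})\,s_\kappa(q^{-c},q^{1-c},\ldots,q^{m-1-c})}{s_\nu(q^{-c},q^{1-c},\ldots,q^{n-1-c})}. \tag{4.10}
$$

It follows that $D(x)Z^\lambda_{\rm pB}(x)$ is a multiple of $\sum_\kappa\pi^\lambda_\nu(\kappa)D(y^\kappa)Z^\lambda_{\rm pF}(y^\kappa)$, with a factor independent of $t$ and $\nu$. We determine the factor from (3.5), taking $\nu=0$ and $t\to0$. With $\rho_n=(\frac{n-1}2,\frac{n-3}2,\ldots,\frac{1-n}2)$, the result is

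$$
\boxed{\;\frac{D(x)\,Z^\lambda_{\rm pB}(x)}{s_\lambda(q^{\rho_n})}
=\sum_\kappa\pi^\lambda_\nu(\kappa)\,\frac{D(y^\kappa)\,Z^\lambda_{\rm pF}(y^\kappa)}{s_{\lambda'}(q^{\rho_m})}\;} \tag{4.11}
$$

The sum is finite. It runs over $\nu_{j+p}\le\kappa_j\le\nu_j$ $(1\le j\le m)$, and its weights are positive. For $\lambda=0$ they sum to $1$ by (2.2), and they are transition probabilities of the $q$-Gelfand–Tsetlin graph [16].

In (4.11) the parafermion energies are independent of the temperature as well as of the chemical potential. The temperature affects only the probabilities with which these spectra occur.

### 4.3 Systems with identical or equidistant energy levels

Equidistant levels correspond to $\nu=0$, and then (4.11) has a single term. Write $x_i=xq^{i-1}$, so that $y_j=xq^{j-1+p/2}$.

To simplify $D(y)/D(x)$, pass through the progressions $(xq^{r/2+i})_{0\le i<n-r}$ for $r=0,\ldots,p$. The products with $i<j$ at stage $r-1$ are exactly the products with $i\le j$ at stage $r$. Each stage therefore splits off only the squares. With $(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$, we obtain

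$$
Z^\lambda_{\rm pB}(x,xq,\ldots,xq^{n-1})
=\frac{s_\lambda(q^{\rho_n})}{s_{\lambda'}(q^{\rho_m})}\,
\frac{(xq^{p/2};q)_m}{(x;q)_n\prod_{r=1}^p(x^2q^r;q^2)_{n-r}}\,
Z^\lambda_{\rm pF}(y). \tag{4.12}
$$

For $\lambda=0$ this also follows from [8, Remark 2.3]. At $q=1$ it becomes

$$
Z^\lambda_{\rm pB}(x,\ldots,x)=\frac{s_\lambda(1^n)}{s_{\lambda'}(1^m)}\,
\frac{Z^\lambda_{\rm pF}(x,\ldots,x)}{(1-x)^p(1-x^2)^{np-p(p+1)/2}}.
$$

This is the $\mathfrak{osp}(1|2n)$ counterpart of the theorem of [7], and its case $\lambda=0$ is the relation of [6].

## 5. Thermodynamic properties

We return to the Fock spaces, so $\lambda=0$, and we allow arbitrary energies. Order the variables as in (4.6). Since $E_{\rm F}(y)>0$, we can introduce the weighted average

$$
\langle f\rangle_*=\frac{\langle f\,E_{\rm F}(y)\rangle}{\langle E_{\rm F}(y)\rangle}.
$$

### 5.1 The number of particles in the system

The probability generating function of the number $N_{\rm B}$ of parabosons is $Z_{\rm pB}(tx)/Z_{\rm pB}(x)$. Put $y_i=0$ for $m<i\le n$, and let

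$$
R(t)=\frac{D(ty)}{D(tx)}=\prod_{i=1}^n\frac{1-ty_i}{1-tx_i}\prod_{i<j}\frac{1-t^2y_iy_j}{1-t^2x_ix_j}.
$$

Applying (1.2) to $tx$ and to $x$ gives

$$
\frac{Z_{\rm pB}(tx)}{Z_{\rm pB}(x)}
=\left\langle\frac{Z_{\rm pF}(ty)}{Z_{\rm pF}(y)}\,\frac{R(t)}{R(1)}\right\rangle_*. \tag{5.1}
$$

For $0\le\beta\le\alpha<1$, the function

$$
\frac{(1-\alpha)(1-\beta t)}{(1-\beta)(1-\alpha t)}
$$

has non-negative coefficients and equals $1$ at $t=1$. It is thus the generating function of a random integer $K(\alpha,\beta)$. By (4.6), each factor of $R(t)/R(1)$ has this form, in $t$ or in $t^2$. Hence (5.1) is the equality in distribution

$$
N_{\rm B}\overset{d}{=}N_{\rm F}+\sum_iK(x_i,y_i)+2\sum_{i<j}K(x_ix_j,y_iy_j). \tag{5.2}
$$

Here $y$ is drawn according to $\langle\cdot\rangle_*$. Given $y$, all terms on the right are independent, and $N_{\rm F}\le pm$ is the particle number of the parafermion system.

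So, for any spectrum, the number of parabosons splits into a number of parafermions and the contributions of one-particle and two-particle modes. In particular, (5.1) expresses every canonical paraboson partition function through parafermion ones without cancellations.

### 5.2 The average number of particles on an orbital

Let $\bar l_i^{\,\rm B}=x_i\partial_{x_i}\ln Z_{\rm pB}$, and define $\bar l_j^{\,\rm F}$ in the same way. For infinite order both are given by

$$
\bar l_i^{\,\infty}(x)=-x_i\partial_{x_i}\ln D(x)=\frac{x_i}{1-x_i}+\sum_{j\ne i}\frac{x_ix_j}{1-x_ix_j}.
$$

Take an orthonormal eigenbasis of $G_m$, extend its vectors by zeros, and multiply them by $U^\dagger$. This gives vectors $\varphi_1,\ldots,\varphi_m\in\mathbb C^n$ with $\varphi_j^\dagger X^{-1}\varphi_{j'}=\delta_{jj'}/y_j$. Put

$$
w_{ij}=\frac{y_j}{x_i}\,|\varphi_j(i)|^2.
$$

The vectors $\sqrt{y_j}\,X^{-1/2}\varphi_j$ are orthonormal, so $\sum_iw_{ij}=1$ and $\sum_jw_{ij}\le1$.

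At fixed $U$, differentiation gives

$$
x_i\partial_{x_i}{\rm tr}\,G_m^{-r}=r\sum_jw_{ij}y_j^r.
$$

These traces generate the symmetric polynomials in $y$. Hence $x_i\partial_{x_i}$ acts on $E_{\rm F}(y)$ as $\sum_jw_{ij}y_j\partial_{y_j}$, also when eigenvalues coincide. Differentiating $E_{\rm B}=\langle E_{\rm F}\rangle$ now yields

$$
\bar l_i^{\,\infty}(x)-\bar l_i^{\,\rm B}(x)
=\left\langle\sum_{j=1}^mw_{ij}\big(\bar l_j^{\,\infty}(y)-\bar l_j^{\,\rm F}(y)\big)\right\rangle_*. \tag{5.3}
$$

Summing over $i$, we get

$$
\bar N^\infty(x)-\bar N^{\rm B}(x)=\big\langle\bar N^\infty(y)-\bar N^{\rm F}(y)\big\rangle_*. \tag{5.4}
$$

Thus passing from infinite order to order $p$ removes the same number of particles, on average, from the two systems. The weights $w_{ij}$ describe how this loss is distributed over the paraboson orbitals.

### 5.3 Bounds for the paraboson GPF

The polynomial $E_{\rm F}(y)$ is the probability that $\kappa_1\le p$ when $\kappa$ has the distribution $D(y)s_\kappa(y)$. This distribution has a standard realization through the Robinson–Schensted–Knuth correspondence [17]. Take a symmetric matrix whose entries on and above the diagonal are independent and geometric, with parameter $y_i$ on the diagonal and $y_iy_j$ above it. Then $\kappa_1$ is the largest sum of entries along a directed lattice path.

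That sum increases with every entry, and the entries increase stochastically with every $y_j$. Therefore $E_{\rm F}$ is non-increasing in each variable on $(0,1)^m$. Combining this with (1.2) and (4.6), we obtain for $1>x_1\ge\cdots\ge x_n>0$

$$
\frac{D(x_1,\ldots,x_m)}{D(x)}\,Z_{\rm pF}(x_1,\ldots,x_m)
\le Z_{\rm pB}(x)\le
\frac{D(x_{p+1},\ldots,x_n)}{D(x)}\,Z_{\rm pF}(x_{p+1},\ldots,x_n). \tag{5.5}
$$

These bounds involve no average. The lower one uses the parafermion system without the $p$ highest levels, and the upper one the system without the $p$ lowest levels. They coincide for identical levels, so (5.5) is a second extension of the relation of [6] to all spectra.

## 6. Conclusions

The connection between paraboson and parafermion GPFs found in [6] does not depend on a degeneracy of the energy levels. For any spectrum, the GPF of $n$ parabosons of order $p$ is an explicit positive average of GPFs of $n-p$ parafermions of the same order, with interlacing energies. The same holds in every sector of Green's ansatz that exists on the parafermion side. For distinct commensurate levels the average can be taken over finitely many spectra, and for equidistant levels one spectrum suffices.

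The duality transfers the distribution of the particle number and the average occupation numbers from one system to the other, and it gives the bounds (5.5). It is an identity between partition functions, and we have not constructed a map between the states of the two systems. The decomposition (5.2) suggests looking for one.
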